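# A short proof of the Fedotov–Klopp theorem on weakly resonant tunneling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fedotov and Klopp described the spectrum of a periodic Schrödinger operator with a slow cosine perturbation that couples two neighbouring bands. We give a short self-contained proof of their description, based on an exact factorization of the transfer matrix into rotations and diagonal matrices. Their hypothesis (T) on the tunneling actions turns out to be unnecessary.

## 1. The theorem

Let $V\in L^2_{\rm loc}(\mathbb R)$ be real and 1-periodic, let $\alpha>0$, and let $2\pi/\varepsilon$ be irrational. We study
$$H_z=-\frac{d^2}{dx^2}+V(x-z)+\alpha\cos\varepsilon x$$
as $\varepsilon\to0$. Its Lyapunov exponent is $\Theta$, its density of states measure is $dN$, and its almost sure absolutely continuous spectrum is $\Sigma_{ac}$.

As in [FK], assume that the gaps of $-d^2/dx^2+V$ are open, so that its band edges are $E_1<E_2<\cdots$. Fix $n\ge1$ and a compact interval $J$ such that
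$$E_{2n-1}<E-\alpha<E_{2n},\qquad E_{2n+1}<E+\alpha<E_{2n+2}\qquad(E\in J).$$

Let $k$ be the main branch of the Bloch quasi-momentum, minus $\pi n$. It is analytic with $\operatorname{Im}k>0$ in $\mathbb C_+$, and continuous up to $\mathbb R$. It increases from $-\pi$ to $0$ on the band $\mathcal B_0=[E_{2n-1},E_{2n}]$, and from $0$ to $\pi$ on $\mathcal B_1=[E_{2n+1},E_{2n+2}]$. On each gap, including $(-\infty,E_1)$, $\operatorname{Re}k$ is constant and $\operatorname{Im}k>0$.

Put $w(\zeta)=E-\alpha\cos\zeta$. The real $\zeta$ for which $w(\zeta)$ lies in a band form the *wells* $[\zeta_j^-,\zeta_j^+]$, centred at $j\pi$, $j\in\mathbb Z$. The real number $w(j\pi+iy)$ stays in its band for $0\le y\le Y_j$ and then enters a gap. Define
$$\Phi_j=\int_{\zeta_j^-}^{\zeta_j^+}|k(w)|\,d\zeta,\qquad S_h=2\int_{\zeta_0^+}^{\zeta_1^-}\operatorname{Im}k(w)\,d\zeta,\qquad S_{v,j}=2\int_0^{Y_j}\big(\pi-|k(w(j\pi+iy))|\big)\,dy,$$
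$$t_h=e^{-S_h/\varepsilon},\qquad t_{v,j}=e^{-S_{v,j}/\varepsilon},\qquad \delta_0=\tfrac12\min_{E\in J}\min(S_h,S_{v,0},S_{v,1}).$$
These quantities depend only on $j$ mod 2; our types $0,1$ are called $0,\pi$ in [FK]. The integrals are analytic in $E$, and $\Phi_0'<0<\Phi_1'$.

**Theorem 1.** Fix $E_*\in J$. There is a disc $V_*$ centred at $E_*$ and, for small $\varepsilon$, there are real-analytic functions $\check\Phi_j=\Phi_j+O(\varepsilon^2)$ on $V_*$ with the following properties. Call the real solutions of $\check\Phi_j(E)/\varepsilon\in\frac\pi2+\pi\mathbb Z$ *levels of type $j$*. Let $J_*$ be the part of $J$ in the concentric disc of half the radius.

**(a)** For every $z$, each point of $\sigma(H_z)\cap J_*$ lies within $O(\varepsilon e^{-\delta_0/\varepsilon})$ of a level.

Now let $E_\circ$ be a level of type $j$ such that $I=E_\circ+[-e^{-\delta_0/\varepsilon},e^{-\delta_0/\varepsilon}]$ meets $J_*$. Assume it is *non-resonant*: its distance $d$ to the levels of the other type exceeds $2e^{-\delta_0/\varepsilon}$. Evaluate all phases and tunneling coefficients at $E_\circ$, and put $\lambda=d\,t_{v,j}/t_h$.

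**(b)** The spectrum in $I$ lies in an interval $\check I$ with centre and length
$$\check E=E_\circ+\frac{\varepsilon\Lambda t_h}{2\check\Phi_j'}\tan\frac{\check\Phi_{j+1}}\varepsilon,\qquad |\check I|=\frac{2\varepsilon}{|\check\Phi_j'|}\left(\frac{t_h}{2|\cos(\check\Phi_{j+1}/\varepsilon)|}+t_{v,j}\right)(1+O(\varepsilon)).$$
Here $\Lambda\ge1$ depends only on $V$ and $n$. It equals the constant $\Lambda_n(V)$ of [FK].

**(c)** $\int_{\check I}dN=\varepsilon/2\pi$.

**(d)** On $\check I$ we have $\Theta=\frac\varepsilon{2\pi}\log^+(\lambda/\varepsilon)+O(\varepsilon)$. In particular, if $\varepsilon\log\lambda>c_0$ for a fixed $c_0>0$ and $\varepsilon$ is small, the spectrum in $\check I$ is almost surely singular.

**(e)** For each $c_0>0$ there are $\eta>0$ and a set $\mathcal D\subset(0,1)$, defined by a Diophantine condition, with
$$|\mathcal D\cap(0,\varepsilon)|/\varepsilon=1+o(e^{-\eta/\varepsilon}),$$
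such that $|\check I\cap\Sigma_{ac}|=(1+O(\varepsilon))|\check I|$ whenever $\varepsilon\in\mathcal D$ and $\varepsilon\log\lambda<-c_0$.

All estimates are uniform in the level.

### Previous results and what is new

Theorem 1 comprises the main results of [FK], namely Theorems 1.1–1.5 and Corollary 1.1 in the arXiv numbering. There the remainders are weaker, and there is an extra hypothesis (T), which bounds $S_h$ and $S_{v,j}$ by the heights of more distant branch points.

The memoir [FK] has over a hundred pages. It imports WKB solutions and their global continuation from [FK1, FK3], and spectral criteria and a KAM theorem from [FK2]. The sequel [FK4] also assumes (T); see [F] for a survey. The WKB method for difference equations was developed further in [FS] and recently applied in [KO]. I know of no other proof of the results of [FK].

The present proof removes (T) and sharpens the remainders. Three changes make it short.

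1. Exact solutions come from one Neumann series for a $\bar\partial$-equation (Lemma 2). We continue their asymptotics only along horizontal lines, by multiplying matrices. No analysis of Stokes lines or continuation diagrams is needed.
2. The coefficient $t_{v,j}$ is read off from one Wronskian that involves only the $j$-th well.
3. The phases $\check\Phi_j$ are defined by a singular value decomposition. This gives an exact normal form (Theorem 3), in which no exponentially large terms have to cancel.

The normal form replaces the auxiliary monodromy asymptotics [FK, Theorem 2.2], which we neither use nor reprove.

Several ideas are borrowed. Periodic Wronskians, monodromy matrices, canonical curves and the reduction to a scalar recurrence come from [BF, FK1, FK2]. Bypassing turning points in the complex plane goes back to Zwaan. The lower bound in (d) follows Herman and [SS], with convexity used as in [A]. Section 5 is the scheme of [DS], with small divisors cut off as in [P].

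Besides elementary Floquet theory, we use three standard facts [J, DF, PF].

* **(S1)** If the transfer matrices at a real energy $E$ grow exponentially with the length of the interval, uniformly in $z$ and in its position, then $E\notin\sigma(H_z)$ for all $z$.
* **(S2)** (Thouless.) $\Delta\Theta=2\pi\,dN$ as distributions on $\mathbb C$.
* **(S3)** (Ishii–Pastur–Kotani.) $\Sigma_{ac}$ is the essential closure of $\{E\in\mathbb R:\Theta(E)=0\}$.

The positive constants $c,C$ are independent of $\varepsilon$ and $E$ and may change from line to line.

## 2. Solutions of a difference equation

Write $\zeta=x+iy$ and $u\wedge u'=\det(u,u')$, and put
$$\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad R(a)=\begin{pmatrix}\cos a&-\sin a\\ \sin a&\cos a\end{pmatrix},\qquad D(\tau)=\begin{pmatrix}\tau&0\\0&\tau^{-1}\end{pmatrix}.$$

Let $A(\zeta)$ be $(-1)^n$ times the transfer matrix over $0\le t\le1$ of
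$$-\psi''(t)+V(t)\psi(t)=w(\zeta+\varepsilon t)\psi(t).$$
For $\zeta=\varepsilon z$, this equation is a translate of $H_z\psi=E\psi$. The matrix $A$ is entire, real for real arguments and $2\pi$-periodic, and it has determinant 1.

A *solution* is an analytic function on a horizontal strip satisfying
$$u(\zeta+\varepsilon)=A(\zeta)u(\zeta).$$
The Wronskian $u\wedge u'$ of two solutions is *periodic*, which from now on means $\varepsilon$-periodic in $\zeta$.

Write $\langle p\rangle$ for the mean of a periodic function. If $p$ is analytic in $|y|<Y$ and continuous and bounded by $K$ up to the boundary, its $m$-th Fourier coefficient is at most $Ke^{-2\pi|m|Y/\varepsilon}$. Hence
$$|p-\langle p\rangle|\le CKe^{-2\pi(Y-|y|)/\varepsilon}\qquad(|y|\le Y-\varepsilon).\tag{1}$$

### Approximate solutions

By Duhamel's formula,
$$A=M(w)+\varepsilon w'M_1(w)+O(\varepsilon^2)$$
locally uniformly. The matrices $M,M_1$ are real entire and depend only on $V$ and $n$.

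Let $G=(E_{2n},E_{2n+1})$. Extend $g=-ik$ by reflection to the simply connected domain $\mathcal O=\mathbb C_+\cup G\cup\mathbb C_-$. Then $\operatorname{Re}g>0$ in $\mathcal O$. Choose an analytic matrix of eigenvectors $B=(v_+,v_-)$ on $\mathcal O$, real on $G$, with
$$MB=Be^{-g\sigma_3},\qquad\det B=1.$$
A dot denotes $d/dw$. Since $\det A=1$, the matrix
$$\Xi=B^{-1}\dot B-\tfrac12\dot g\sigma_3-B^{-1}M_1M^{-1}B$$
is traceless. Replacing $B$ by $Be^{\ell\sigma_3}$ adds $\dot\ell\sigma_3$ to its diagonal. So we can normalize $B$, keeping it real on $G$, in such a way that the diagonal of $\Xi$ vanishes:
$$\big(\dot v_\pm\mp\tfrac12\dot g\,v_\pm-M_1M^{-1}v_\pm\big)\wedge v_\mp=0.\tag{2}$$
Let $Z$ be the off-diagonal solution of $e^{-g\sigma_3}Ze^{g\sigma_3}-Z=\Xi$. The functions $g,B,Z$ continue analytically from either half-plane across any real point other than a band edge, because $e^{2g}\ne1$ there.

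Take boundary values from $\mathbb C_+$ inside $\mathcal B_j$. There $\bar g=-g$, so conjugation interchanges the two equations (2). Each equation determines its eigenvector up to a constant. Therefore
$$\overline{v_+}=-i\rho_jv_-\quad\text{on }\mathcal B_j,\qquad\text{with a constant }\rho_j>0.\tag{3}$$
For the sign, note that $\rho_j=iv_+\wedge\overline{v_+}$. For $w\in\mathbb C_+$ this expression equals $2\operatorname{Im}w\int_0^\infty|\psi|^2$, where $\psi$ is the decaying Bloch solution with Cauchy data $v_+$. We define
$$\Lambda=\tfrac12(\rho_0/\rho_1+\rho_1/\rho_0).$$

Now regard $g,B,Z$ as functions of $\zeta$ through $w(\zeta)$. Stay at a fixed distance from the *turning points*, where $w(\zeta)$ is a band edge. Let $S$ be a primitive of $g$ in $\zeta$, and put
$$W=e^{-\sigma_3S/\varepsilon},\qquad\hat B=B(1+\varepsilon w'Z).$$
Taylor's formula and the equation for $Z$ give
$$\hat B(\zeta+\varepsilon)^{-1}A(\zeta)\hat B(\zeta)=(1+O(\varepsilon^2))\,W(\zeta+\varepsilon)W(\zeta)^{-1}.\tag{4}$$
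Multiply $O(1/\varepsilon)$ of these factors, or their inverses. Along a bounded horizontal segment from $\zeta'$ to $\zeta\in\zeta'+\varepsilon\mathbb Z$, every solution then satisfies
$$u(\zeta)=B(\zeta)\Big[W(\zeta)W(\zeta')^{-1}+O\big(\varepsilon e^{\frac1\varepsilon\int|\operatorname{Re}g|\,|dx|}\big)\Big]B(\zeta')^{-1}u(\zeta').\tag{5}$$
In particular, $|u|$ grows by a factor of at most $Ce^{\frac1\varepsilon\int|\operatorname{Re}g||dx|}$. Moreover, as long as $\operatorname{Re}g\ge0$, the asymptotics $e^{-S/\varepsilon}(v_++O(\varepsilon))$ persists to the left, and $e^{S/\varepsilon}(v_-+O(\varepsilon))$ persists to the right.

### Exact solutions

**Lemma 2.** Let $\Gamma=\{\gamma(y)+iy:|y|\le Y\}$ be a smooth graph avoiding the turning points. Fix branches of $g,B,S$ along it. Suppose that $s(y)=\operatorname{Re}S(\gamma(y)+iy)$ is monotone, possibly constant, and that $|s'|\le\pi$. Then for small $\varepsilon$ there is a matrix solution $U$ in $|y|\le Y$ such that
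$$U=(B+O(\varepsilon))W$$
within distance $O(\varepsilon)$ of $\Gamma$.

The estimate is uniform for graphs that are bounded in $C^1$ and stay at a fixed distance from the turning points. If $\Gamma$ and the direction of monotonicity do not depend on $E$, then $U$ is analytic in $E$.

*Proof.* On the cell $\mathcal C=\{0\le x-\gamma(y)\le\varepsilon,\ |y|\le Y\}$ use the submultiplicative norm $\|X\|=\sup_{\mathcal C}|WXW^{-1}|$. Put $\Psi=\hat BW$. By (4),
$$A(\zeta-\varepsilon)\Psi(\zeta-\varepsilon)=\Psi(\zeta)(1+X(\zeta)),$$
where $X$ is analytic and $\|X\|=O(\varepsilon^2)$.

Let $\chi$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. On $\mathcal C$ set
$$U_0=\Psi\Big(1+\chi\big(\tfrac{x-\gamma(y)}\varepsilon\big)X\Big).$$
The values near the two sides of $\mathcal C$ are related by the difference equation. So $U_0$ extends to a smooth function on the strip that satisfies this equation. The matrix $Q=U_0^{-1}\bar\partial U_0$ is periodic, and $\|Q\|=O(\varepsilon)$. It suffices to find a continuous periodic $P$ with $\bar\partial P=-QP$ and $\|P-1\|=O(\varepsilon)$, for then $U=U_0P$ is analytic.

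Convolution over $\mathcal C$ with either kernel
$$K_\pm(\zeta)=\frac{e^{\pm i\pi\zeta/\varepsilon}}{\varepsilon\sin(\pi\zeta/\varepsilon)}$$
is a right inverse of $\bar\partial$ on periodic functions. In our norm, the matrix entries carry weights comparable to $1$ or $e^{\pm2s(y)/\varepsilon}$. Use $K_+$ for an entry with a nondecreasing weight, and $K_-$ otherwise.

Since $|2s'|\le2\pi$, the kernel at a difference $\zeta$ of two points, multiplied by the ratio of their weights, is at most
$$\frac{Ce^{\pi|\operatorname{Im}\zeta|/\varepsilon}}{\varepsilon|\sin(\pi\zeta/\varepsilon)|}\le\frac C\varepsilon+\frac C{\operatorname{dist}(\zeta,\varepsilon\mathbb Z)}.$$
This has integral $O(1)$ over the cell. So the resulting right inverse $\mathcal K$ has norm $O(1)$, and we take $P=\sum_{m\ge0}(-\mathcal KQ)^m1$. The series converges uniformly, which also gives the analyticity in $E$. ∎

## 3. The normal form

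Put
$$\omega_j=\frac1\varepsilon\int_{\zeta_j^-}^{\zeta_j^+}k\,d\zeta=(-1)^{j+1}\frac{\Phi_j}\varepsilon.$$

**Theorem 3.** For a sufficiently small disc $V_*$ and small $\varepsilon$, there are matrix solutions $X_j$, $j\in\mathbb Z$, in $|y|\le3\varepsilon$ with
$$\det X_j=1,\qquad X_{j+2}(\zeta)=X_j(\zeta-2\pi),\qquad X_{j+1}^{-1}X_j=D(\tau_j)R(-\varphi_j).$$
The $X_j$ and the periodic functions $\tau_j,\varphi_j$ are analytic in $E\in V_*$ and real for real arguments. They satisfy
$$\tau_j=\tfrac12\big(t_h\rho_{j+1}/\rho_j\big)^{1/2}(1+O(\varepsilon)),\qquad\varphi_j=\omega_j+O(\varepsilon),\tag{6}$$
$$\tau_j=\langle\tau_j\rangle(1+O(e^{-c/\varepsilon})),\qquad\varphi_j=\langle\varphi_j\rangle+O(e^{-c/\varepsilon}).\tag{7}$$
If $E'\in V_*$ is real and $|E-E'|\le\varepsilon^2$, then
$$\cos\varphi_j=\cos\langle\varphi_j\rangle+t_{v,j}\cos\Big(\frac{2\pi\zeta}\varepsilon+\vartheta_j\Big)+O\Big(\varepsilon t_{v,j}+e^{-c/\varepsilon}\big(t_h+|\cos\langle\varphi_j\rangle|\big)\Big).\tag{8}$$
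In (8), the coefficients $t_h,t_{v,j}$ are taken at $E'$, and $\vartheta_j=\vartheta_j(E',\varepsilon)$ is real.

*Proof.* We make the constructions for $j=0,1$ and translate them by multiples of $2\pi$. The geometry is described for real $E$. All action integrals, and the identities between them, continue analytically to $E$ near $E_*$. We use only finitely many compact sets avoiding the turning points. We choose $V_*$ last, so that the strict inequalities used on these sets persist.

Fix $0<y_*<\min(Y_0,Y_1)$. At $E=E_*$ we have $0<|k|\le q<\pi$ on the segments $j\pi+i[-y_*,y_*]$, for some $q$. Put
$$y_\circ=\tfrac12(1-q/\pi)y_*,\qquad\delta=\tfrac1{50}\min(y_\circ,S_h(E_*)).$$
Also fix $Y_j'$ slightly larger than $Y_j$, so that $w(j\pi+iY_j')$ lies in the adjacent gap.

**Step 1. Solutions decaying away from a well.** Remove the wells from the strip $j\pi<x<(j+1)\pi$. The function $w$ maps what remains into $\mathcal O$, so $\operatorname{Re}g>0$ there. In this slit strip put
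$$S_j^+(\zeta)=\int_{\zeta_j^+}^\zeta g,\qquad S_{j+1}^-(\zeta)=\int_\zeta^{\zeta_{j+1}^-}g=\tfrac12S_h-S_j^+(\zeta).$$
On the half-line $j\pi+i\mathbb R_+$, the boundary value of $\operatorname{Im}g$ from the right is $|\operatorname{Re}k|$. Since $w$ is real-analytic and even about $j\pi$, it follows that
$$\operatorname{Re}S_j^\pm(j\pi+iy)=-\mathcal I_j(y),\qquad\mathcal I_j(y):=\int_0^{|y|}|\operatorname{Re}k(w(j\pi+it))|\,dt.\tag{9}$$
Thus $\operatorname{Re}S_j^+$ increases along each horizontal line, from $-\mathcal I_j(y)$ to $\frac12S_h+\mathcal I_{j+1}(y)$. Each level set with value in $(0,\frac12S_h)$ is therefore a smooth graph over the $y$-axis. Bounded parts of these graphs vary continuously with complex $E$, by the implicit function theorem.

Apply Lemma 2 to the graphs
$$\operatorname{Re}S_j^\pm=\tfrac12\operatorname{Re}S_h-\delta,\qquad|y|\le\max(Y_0',Y_1')+1,$$
on which $s$ is constant. Taking the first column for $+$ and the second for $-$, we obtain solutions
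$$u_j^\pm=e^{-S_j^\pm/\varepsilon}(v_\pm+O(\varepsilon)).\tag{10}$$
By (5), this holds on any fixed compact part of the slit strip between the graph and the line $x=j\pi$. It also holds near $j\pi+iY_j'$ and $j\pi-iY_j'$, because $\operatorname{Re}g$ stays positive when $w$ crosses a gap. We will not need $u_j^\pm$ to be real or analytic in $E$.

**Step 2. Two Wronskians.** A Wronskian can be evaluated on any one period of a horizontal line. Using (10) near the graph $\operatorname{Re}S_j^+=\frac14\operatorname{Re}S_h$, we get
$$u_j^+\wedge u_{j+1}^-=t_h^{1/2}(1+O(\varepsilon))\qquad(|y|\le y_*).\tag{11}$$

Next let $E=E'$ be real, and evaluate $u_j^+\wedge u_j^-$ at $j\pi+iY_j'$. The boundary values of $g$ from the right and from the left are complex conjugates, with imaginary parts $\pi$ and $-\pi$. Hence $(S_j^++S_j^-)'=2\pi i$ near this point. At the point itself, (9) gives
$$\operatorname{Re}(S_j^++S_j^-)=S_{v,j}-2\pi Y_j'.$$
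The two boundary values of $v_-$ are conjugate eigenvectors for the same real eigenvalue, so they differ by a factor of modulus one. Therefore, for some real $\vartheta_j$,
$$u_j^+\wedge u_j^-=t_{v,j}\,e^{\mp i(2\pi\zeta/\varepsilon+\vartheta_j)}(1+O(\varepsilon))\qquad(y=\pm Y_j').$$
The lower sign follows by conjugating the leading terms. Moving $E$ by at most $\varepsilon^2$ changes these terms by a factor $1+O(\varepsilon)$.

This determines the Fourier coefficients of order $\pm1$. It bounds those of order $|m|\ge2$ by $Ct_{v,j}e^{-2\pi(|m|-1)Y_j'/\varepsilon}$. So for $|E-E'|\le\varepsilon^2$ and $|y|\le3\varepsilon$,
$$u_j^+\wedge u_j^-=\text{const}+2t_{v,j}\cos(2\pi\zeta/\varepsilon+\vartheta_j)+O(\varepsilon t_{v,j}).\tag{12}$$

**Step 3. A real basis in each well.** Let $\Gamma_j$ be the graph
$$x=j\pi+\gamma_0\cos(2\pi y/y_\circ),\qquad|y|\le y_*,$$
with a small fixed $\gamma_0>0$. It is symmetric under conjugation. Within $|y|\le y_\circ$ it visits all four open quadrants around $j\pi$.

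Continue $k$ and $v_\pm$ from $\mathbb C_+$ across $\mathcal B_j$, and take $S=-i\int_{j\pi}^\zeta k$. Then $s'=\operatorname{Re}k+\gamma'\operatorname{Im}k$, so $0<|s'|<\pi$ if $\gamma_0$ and $V_*$ are small. Lemma 2 gives a solution $f_j$, analytic in $E$. Put $f_j^*(\zeta,E)=\overline{f_j(\bar\zeta,\bar E)}$. By (3), we can arrange that near $\Gamma_j$
$$f_j=\rho_j^{-1/2}e^{\frac i\varepsilon\int_{j\pi}^\zeta k}(v_++O(\varepsilon)),\qquad f_j^*=-i\rho_j^{1/2}e^{-\frac i\varepsilon\int_{j\pi}^\zeta k}(v_-+O(\varepsilon)).\tag{13}$$
The periodic function $if_j\wedge f_j^*=1+O(\varepsilon)$ is real-analytic. Divide $f_j$ by its square root, so that $f_j\wedge f_j^*=-i$ exactly.

Let $u$ be one of the four solutions
$$u_j^+,\qquad u_j^-,\qquad t_h^{-1/2}u_{j-1}^+,\qquad t_h^{-1/2}u_{j+1}^-.$$
Write $u=p_1f_j+p_2f_j^*$, where $p_1=iu\wedge f_j^*$ and $p_2=if_j\wedge u$.

Take $|y|\in\{\delta,y_*\}$ and apply (5), starting from the graph on which $u$ was constructed. At $E=E_*$ this gives $|u|\le Ce^{(\mathcal I_j(y)+2\delta)/\varepsilon}$ at $j\pi+iy$. The exponent in (5) is continuous in the endpoint and in $E$, and $\mathcal I_j(y)\le q|y|$. So for small $\gamma_0$ and $V_*$, the solutions $u,f_j,f_j^*$ are all $O(e^{(q|y|+3\delta)/\varepsilon})$ on a period next to $\Gamma_j$ at these heights.

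Thus $p_l=O(e^{(2q|y|+6\delta)/\varepsilon})$ on the corresponding lines. The line $y=\delta$ bounds $\langle p_l\rangle$. The lines $y=\pm y_*$ bound $p_l-\langle p_l\rangle$ through (1). Since
$$2qy_*+6\delta-2\pi(y_*-y_\circ)=6\delta-2\pi y_\circ<-y_\circ,$$
we obtain
$$\langle p_l\rangle=O(e^{13\delta/\varepsilon}),\qquad p_l=\langle p_l\rangle+O(e^{-y_\circ/\varepsilon})\quad(|y|\le y_\circ).\tag{14}$$

So the coefficients of $u_j^\pm$ can be found by evaluating them at a single point. Compare the leading terms in (10) and (13) at a point of $\Gamma_j$ in each quadrant:

| | quadrant with $w\in\mathbb C_+$ | quadrant with $w\in\mathbb C_-$ |
|---|---|---|
| $u_j^+$, right of $j\pi$ | $\rho_j^{1/2}e^{-i\omega_j/2}f_j$ | $\rho_j^{1/2}e^{i\omega_j/2}f_j^*$ |
| $u_j^-$, left of $j\pi$ | $i\rho_j^{-1/2}e^{-i\omega_j/2}f_j^*$ | $-i\rho_j^{-1/2}e^{i\omega_j/2}f_j$ |

The first column holds because $g=-ik$ and each half of the well contributes $\omega_j/2$. The second column is its conjugate.

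Taking the Wronskian with the other member of $\{f_j,f_j^*\}$ gives each of the four coefficients at one point, with relative error $O(\varepsilon)$. Shrink $V_*$ so that $|\operatorname{Im}\omega_j|\le\delta/\varepsilon$. By (14), the same asymptotics then hold throughout $|y|\le y_\circ$.

Introduce the real-analytic matrix solution
$$F_j=2^{-1/2}\big(f_j+f_j^*,\ -i(f_j-f_j^*)\big),\qquad\det F_j=1.$$
With $e_1,e_2$ the standard basis, our result reads
$$u_j^+=r_j^+F_jR(a_j^+)e_1,\qquad u_j^-=r_j^-F_jR(-a_j^-)e_2.\tag{15}$$
Here $r_j^\pm=(2\rho_j^{\pm1})^{1/2}+O(\varepsilon)$ and $a_j^\pm=\omega_j/2+O(\varepsilon)$ are periodic and analytic in $|y|\le y_\circ$.

**Step 4. Singular value decomposition.** In $|y|\le y_\circ$ put
$$T=R(a_{j+1}^-)F_{j+1}^{-1}F_jR(a_j^+).$$
By (15) and (11),
$$T_{11}=\frac{u_j^+\wedge u_{j+1}^-}{r_j^+r_{j+1}^-}=\tfrac12(t_h\rho_{j+1}/\rho_j)^{1/2}(1+O(\varepsilon)).$$
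Also $T_{12}=F_jR(a_j^+)e_2\wedge u_{j+1}^-/r_{j+1}^-$ and $T_{21}=F_{j+1}R(-a_{j+1}^-)e_1\wedge u_j^+/r_j^+$. By (14), both are $O(|t_h|^{1/2}e^{14\delta/\varepsilon})$. Since $\det T=1$, it follows that $T_{22}=T_{11}^{-1}(1+O(\varepsilon))$.

Define angles $b,b'=O(|t_h|e^{14\delta/\varepsilon})$ by
$$\tan(b'\pm b)=\frac{T_{21}\mp T_{12}}{T_{11}\pm T_{22}}.$$
Then $R(-b')TR(-b)$ is diagonal. It equals $D(\tau_j)$ with $\tau_j=T_{11}(1+O(\varepsilon))$. With $\beta_j^+=a_j^+-b$ and $\beta_{j+1}^-=a_{j+1}^--b'$, we have
$$F_{j+1}^{-1}F_j=R(-\beta_{j+1}^-)\,D(\tau_j)\,R(-\beta_j^+).\tag{16}$$

The left side is real-analytic in $(\zeta,E)$, and so are $\tau_j,\beta_j^+,\beta_{j+1}^-$. Indeed, the squares of its entries sum to $\tau_j^2+\tau_j^{-2}$. Sums and differences of its entries give $\tau_j\pm\tau_j^{-1}$ times the cosine and sine of $\beta_{j+1}^-\pm\beta_j^+$. The asymptotics already found fix all the branches.

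Set
$$X_j=F_jR(-\beta_j^-),\qquad\varphi_j=\beta_j^++\beta_j^-.$$
Then (16) is the required factorization, and (6) holds in the fixed strip $|y|\le y_\circ$. So (7) follows from (1).

**Step 5. Proof of (8).** Let $r=r_j^+r_j^-=2+O(\varepsilon)$. By (15), $u_j^+\wedge u_j^-=r\cos(a_j^++a_j^-)$. For $|E-E'|\le\varepsilon^2$ the angles have bounded imaginary parts, so
$$r\cos\varphi_j=u_j^+\wedge u_j^-+O(t_he^{14\delta/\varepsilon})\qquad(|y|\le y_\circ).$$
Restrict to $|y|\le3\varepsilon$. Since $14\delta<2\pi y_\circ$, (1) shows that the error term is constant up to $O(t_he^{-c/\varepsilon})$. Likewise $r=\langle r\rangle(1+O(e^{-c/\varepsilon}))$. Now (12) gives (8) with some constant $K$ in both places where $\cos\langle\varphi_j\rangle$ occurs.

To identify $K$, put $\xi=\varphi_j-\langle\varphi_j\rangle=O(e^{-c/\varepsilon})$. Since $\langle\xi\rangle=0$, the addition formula gives
$$\Big\langle\frac\xi{\sin\xi}\cos\varphi_j\Big\rangle=\langle\xi\cot\xi\rangle\cos\langle\varphi_j\rangle.$$
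Hence $\cos\langle\varphi_j\rangle=K+O\big(\varepsilon t_{v,j}+e^{-c/\varepsilon}(t_h+|K|)\big)$, and (8) follows. ∎

## 4. Proof of Theorem 1(a)–(d)

Define
$$\check\Phi_j=(-1)^{j+1}\varepsilon\langle\varphi_j\rangle=\Phi_j+O(\varepsilon^2).$$
The levels of type $j$ are the real zeros of $\cos\langle\varphi_j\rangle$. By Cauchy's estimates, near $J_*$ we have $\partial_E\langle\varphi_j\rangle\asymp1/\varepsilon$ and $\partial_E^2\langle\varphi_j\rangle=O(1/\varepsilon)$. We work within distance $\varepsilon$ of $J_*$, where $t_h$ and $t_{v,j}$ are $O(e^{-2\delta_0/\varepsilon})$.

Use the variable $z=\zeta/\varepsilon$. Put $h=-2\pi/\varepsilon$ and
$$\mathcal M(z)=X_{j+2}^{-1}X_j=D(\tau_{j+1})R(-\varphi_{j+1})D(\tau_j)R(-\varphi_j).$$
Let $\zeta$ and $\zeta'$ be the points of $\varepsilon(z+\mathbb Z)$ nearest to $j\pi$ and $(j+2m)\pi$. Up to sign, the transfer matrix between them is
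$$X_{j+2m}(\zeta')\,\mathcal M(z+(m-1)h)\cdots\mathcal M(z)\,X_j(\zeta)^{-1}.$$
For fixed $\varepsilon$, the outer factors are bounded uniformly in $m$ and real $z$. So we may test (S1) on these products, and
$$\Theta=\frac\varepsilon{2\pi}L,$$
where $L$ is the Lyapunov exponent of $\mathcal M$ over the rotation $z\mapsto z+h$.

### Part (a)

Suppose that $E$ is real and at distance at least $C_1\varepsilon e^{-\delta_0/\varepsilon}$ from all levels. If $C_1$ is large, (8) and (6) give
$$p:=\min_{j,\,z\in\mathbb R}|\cos\varphi_j|\ge cC_1e^{-\delta_0/\varepsilon}\ge4\max_{j,\,z\in\mathbb R}\tau_j.$$
Each matrix $D(\tau_j)R(-\varphi_j)$ then preserves the cone $|x_1|\le p|x_2|/2$. On this cone it multiplies $|x_2|$ by at least $p/(2\tau_j)\ge2$. By (S1), $E$ is not in the spectrum.

### The equation near a non-resonant level

By the argument just given, the spectrum in $I$ lies in the disc
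$$\mathbb D=\{|E-E_\circ|\le C_1\varepsilon e^{-\delta_0/\varepsilon}\}.$$
Take $E\in\mathbb D$ and $|\operatorname{Im}z|\le3$. Drop the index $j$, and mark the index $j+1$ by a tilde. At $E=E_\circ$ define
$$s=\sin\langle\varphi\rangle=\pm1,\qquad\kappa=\cos\langle\tilde\varphi\rangle,\qquad\ell=\partial_E\langle\varphi\rangle=|\check\Phi_j'|/\varepsilon.$$
Non-resonance gives $|\kappa|\asymp d/\varepsilon\ge e^{-\delta_0/\varepsilon}/\varepsilon$. By Taylor's formula, on $\mathbb D$,
$$\cos\langle\tilde\varphi\rangle=\kappa(1+O(\varepsilon)),\qquad\cos\langle\varphi\rangle=-s\ell(E-E_\circ)(1+O(\varepsilon)).\tag{17}$$
By (7) and (8), we also have $\sin\varphi=s+O(e^{-c/\varepsilon})$ and $\cos\tilde\varphi=\cos\langle\tilde\varphi\rangle(1+O(e^{-c/\varepsilon}))$.

Multiplying out gives
$$\begin{aligned}
\mathcal M_{11}&=\tau\tilde\tau\cos\varphi\cos\tilde\varphi-(\tilde\tau/\tau)\sin\varphi\sin\tilde\varphi,\\
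\mathcal M_{22}&=(\tau\tilde\tau)^{-1}\cos\varphi\cos\tilde\varphi-(\tau/\tilde\tau)\sin\varphi\sin\tilde\varphi,\\
\mathcal M_{21}&=-(\tau\tilde\tau)^{-1}\sin\varphi\cos\tilde\varphi-(\tau/\tilde\tau)\cos\varphi\sin\tilde\varphi.
\end{aligned}$$
The first term of $\mathcal M_{21}$ is exponentially large and the second is bounded. So $\mathcal M_{21}\ne0$, and
$$r(z):=\mathcal M_{21}(z)/\mathcal M_{21}(z-h)=1+O(e^{-c/\varepsilon}).$$
Eliminating the first coordinate, we find that the second coordinates $x_m$ of an orbit of $\mathcal M$ satisfy
$$x_{m+1}+r(z+mh)\,x_{m-1}=\mathcal V(z+mh)\,x_m,\qquad\mathcal V(z)=\mathcal M_{22}(z)+r(z)\mathcal M_{11}(z-h).\tag{18}$$
The elimination is invertible, so (18) has Lyapunov exponent $L$. We will use the following observation: if $|\mathcal V|-|r|\ge a\ge1$ on a horizontal line, then the solution with $x_{-1}=0$ and $x_0=1$ satisfies $|x_m|\ge a^m$.

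Put
$$\mu=\frac{4\kappa t_v}{t_h},\qquad\mathcal F(E)=-\frac{4s\kappa\ell}{t_h}(E-E_\circ)-2\Lambda s\sin\langle\tilde\varphi\rangle(E_\circ)=-\frac{4s\kappa\ell}{t_h}(E-\check E),$$
with $\check E$ as in (b). Note that $|\mu|\asymp\lambda/\varepsilon$. By (6),
$$\tau\tilde\tau=\tfrac14t_h(1+O(\varepsilon)),\qquad\tau/\tilde\tau+\tilde\tau/\tau=2\Lambda+O(\varepsilon).$$
Substituting (7), (8) and (17) into $\mathcal V$, we get
$$\mathcal V=\mathcal F+\mu\cos(2\pi z+\vartheta)+O\big(\varepsilon(1+|\mathcal F|+|\mu|)\big),\tag{19}$$
$$\mathcal V-\langle\mathcal V\rangle=O\big(|\mu|+e^{-c/\varepsilon}(1+|\mathcal F|)\big).\tag{20}$$
Thus (18) is a small perturbation of the almost Mathieu equation.

### Part (b)

For a large constant $C_2$, let
$$\check I=\{E\in\mathbb R:|\mathcal F(E)|\le(2+|\mu|)(1+C_2\varepsilon)\}.$$
This interval has the stated centre and length. For real $E\in\mathbb D\setminus\check I$ and real $z$, (19) gives $|\mathcal V|-|r|\ge1+\varepsilon$. By (S1), such an $E$ is not in the spectrum. The constant $\Lambda$ is identified in Section 6.

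### Part (c)

The lower bound on $|\kappa|$ gives $|\check E-E_\circ|+|\check I|=O(\varepsilon^2e^{-\delta_0/\varepsilon})$. So on an annulus adjacent to $\partial\mathbb D$ we have $|\mathcal F|\ge c(2+|\mu|)/\varepsilon$, and hence $\mathcal V=\mathcal F(1+O(\varepsilon))$.

On this annulus the contraction principle solves
$$\mathcal G(z)=\mathcal V(z)-r(z)/\mathcal G(z-h),$$
with $\mathcal G=\mathcal F(1+O(\varepsilon))$ 1-periodic in $z$ and analytic in $E$. The relation $x_{m+1}=\mathcal G(z+mh)x_m$ defines a growing solution of (18). The two Lyapunov exponents of (18) sum to $\int_0^1\log|r|\,dz=0$, so $L=\int_0^1\log|\mathcal G|\,dz$.

It follows that $L-\log|E-\check E|$ is the real part of a single-valued analytic function on the annulus. The flux of $\nabla L$ through a circle in the annulus around $E_\circ$ is therefore $2\pi$. By (S2), the mass of $dN$ inside this circle is $\varepsilon/2\pi$. By (b), it is carried by $\check I$.

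### Part (d)

Let $E\in\check I$, and let $L(y)$ be the Lyapunov exponent of (18) on the line $\operatorname{Im}z=y$. This function is convex, being a limit of horizontal means of periodic subharmonic functions. By (19),
$$L(y)\le\log^+|\mu|+C\qquad(0\le y\le2).$$
If $|\mu|\ge1$, then $|\mathcal F|\le4|\mu|$. On $\operatorname{Im}z=1$ we have $|\cos(2\pi z+\vartheta)|\ge\sinh2\pi$, so $|\mathcal V|-|r|\ge|\mu|$. Therefore $L(1)\ge\log|\mu|$, and
$$L(0)\ge2L(1)-L(2)\ge\log|\mu|-C.$$
Since $L(0)\ge0$ in any case, $L=\log^+|\mu|+O(1)$. This proves the formula in (d). The statement about singular spectrum follows from (S3).

## 5. Proof of Theorem 1(e)

Let $\theta$ range over a subinterval of $[0,\pi]$. For a matrix function $X(\theta)$, let $|X|$ be its supremum norm plus its Lipschitz constant. For $P(z,\theta)=\sum_mP_m(\theta)e^{2\pi imz}$, put
$$\|P\|_a=\sum_m|P_m|e^{a|m|}.$$
This norm is submultiplicative.

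**Lemma 4.** Let $\nu>0$ be smaller than a suitable absolute constant. Suppose that $P$ is real and traceless, that $\|P\|_1\le\nu$, and that
$$\operatorname{dist}(mh,\mathbb Z)\ge\nu^{1/10}m^{-2}\qquad(m\ge1).$$
Then the cocycle $R(\theta)e^{P(z,\theta)}$ over $z\mapsto z+h$ has zero Lyapunov exponent for all $\theta$ outside a set of measure $O(\nu^{1/10})$.

*Proof.* Put $\nu_l=\nu^{(3/2)^l}$ and $\mathsf J=R(\pi/2)$. Starting from $\theta$ and $P$, we construct real $\theta_l(\theta)$ and real traceless $P^{(l)}$, for all $\theta$, with
$$|\theta_l-\theta|\le\tfrac12,\qquad\|P^{(l)}\|_{2^{-l}}\le\nu_l.$$

Write $\tilde Y(z)=R(-\theta_l)Y(z+h)R(\theta_l)$. The map $Y\mapsto\tilde Y-Y$ on traceless matrix functions is diagonal with respect to Fourier modes and an eigenbasis of $\operatorname{ad}\mathsf J$. Its eigenvalues are
$$d_{m,\iota}=e^{i(2\pi mh+2\iota\theta_l)}-1,\qquad m\in\mathbb Z,\quad\iota\in\{0,\pm1\}.$$
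Let $\gamma_m=\nu_l^{1/10}(1+|m|)^{-2}$. Define $Y$ by multiplying the components of $P^{(l)}$ by
$$\overline{d_{m,\iota}}\,/\max(|d_{m,\iota}|,\gamma_m)^2.$$
This multiplier has norm at most $C\gamma_m^{-2}$, and it equals $1/d_{m,\iota}$ where $|d_{m,\iota}|\ge\gamma_m$. So $Y$ is real and traceless, and $\|Y\|_{2^{-l-1}}\le C16^l\nu_l^{4/5}$.

Let $\beta\mathsf J$ be the $(0,0)$ component of $P^{(l)}$. Set $\theta_{l+1}=\theta_l+\beta$ and
$$P^{(l+1)}=\log\big(e^{-\beta\mathsf J}e^{-\tilde Y}e^{P^{(l)}}e^Y\big)-\big(P^{(l)}+Y-\tilde Y-\beta\mathsf J\big).$$
The linear terms cancel, so $\|P^{(l+1)}\|_{2^{-l-1}}\le C256^l\nu_l^{8/5}\le\nu_{l+1}$. Since $|\beta|\le C\nu_l$ and $\sum_l\nu_l$ is small, the induction continues.

Call $\theta$ good if, at every step, $|d_{m,\iota}|\ge\gamma_m$ for all $(m,\iota)\ne(0,0)$. For $\iota=0$ this holds by hypothesis. For $\iota=\pm1$ each condition excludes measure $O(\gamma_m)$, because $d\theta_l/d\theta\ge\frac12$ almost everywhere. The total excluded measure is $O(\nu^{1/10})$.

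For good $\theta$, the last bracket in the definition of $P^{(l+1)}$ vanishes. Hence
$$e^{-Y(z+h)}R(\theta_l)e^{P^{(l)}}e^{Y(z)}=R(\theta_{l+1})e^{P^{(l+1)}}.$$
All these cocycles have the same Lyapunov exponent, which is thus at most $\nu_l$ for every $l$. ∎

Now suppose that $\lambda<e^{-c_0/\varepsilon}$, so that $\mu$ is exponentially small. From here on, constants may depend on $c_0$. On the complex disc $|\mathcal F(E)|\le4$, (19) and (20) give $\langle\mathcal V\rangle=\mathcal F+O(\varepsilon)$ and
$$\mathcal N:=r^{-1/2}\begin{pmatrix}\mathcal V&-r\\1&0\end{pmatrix}=\begin{pmatrix}\langle\mathcal V\rangle&-1\\1&0\end{pmatrix}+O(e^{-c/\varepsilon}).$$
The matrix $\mathcal N$ has determinant 1 and Lyapunov exponent $L$. By Cauchy's estimates, on $|\mathcal F|\le3$ the $\mathcal F$-derivative of the error term is also exponentially small, and $d\langle\mathcal V\rangle/d\mathcal F=1+O(\varepsilon)$.

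We may therefore use the parameter $\theta\in[\varepsilon,\pi-\varepsilon]$ defined by $\langle\mathcal V\rangle=2\cos\theta$. The corresponding energies cover all but a fraction $O(\varepsilon)$ of $\check I$. The matrix
$$\begin{pmatrix}\cos\theta&-\sin\theta\\1&0\end{pmatrix}$$
conjugates the leading part of $\mathcal N$ to $R(\theta)$. This matrix and its inverse have norms $O(\varepsilon^{-2})$. So $\mathcal N$ is conjugate to $R(\theta)e^P$ with $\|P\|_1\le e^{-10\eta/\varepsilon}$, for some $\eta>0$ independent of $\varepsilon$ and of the level.

Define
$$\mathcal D=\{\varepsilon\in(0,1):\operatorname{dist}(2\pi m/\varepsilon,\mathbb Z)\ge e^{-\eta/\varepsilon}m^{-2}\text{ for all }m\ge1\}.$$
In the variable $2\pi/\varepsilon$, this condition removes measure $O(e^{-\eta l/2\pi})$ from $[l,l+1]$. Hence $|(0,\varepsilon)\setminus\mathcal D|=O(\varepsilon^2e^{-\eta/\varepsilon})$, as required.

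For small $\varepsilon\in\mathcal D$, Lemma 4 applies with $\nu=e^{-10\eta/\varepsilon}$. Since $|dE/d\theta|\le C|\check I|$, it shows that $\Theta=0$ on all but a fraction $O(\varepsilon)$ of $\check I$. Now (S3) proves (e).

## 6. The constant $\Lambda$

It remains to match $\Lambda$ with the constant of [FK, §6.2.1]. Let $\psi,\tilde\psi$ be the Bloch solutions with Cauchy data $v_+,v_-$. Unmarked integrals are over $0\le t\le1$. In [FK], $\Lambda_n(V)=\cosh\oint\Omega$, where the contour goes once around the gap $G$ and
$$\Omega=-\frac{\int\tilde\psi\,(\dot\psi_1-i\dot kt\psi_1)}{\int\tilde\psi\,\psi_1}\,dw,\qquad\psi_1=\psi/\psi(1).$$

Variation of constants gives $M_1M^{-1}v_+\wedge v_-=\int t\psi\tilde\psi$. So (2) says that
$$\dot v_+\wedge v_-=\int t\psi\tilde\psi-\tfrac i2\dot k.$$
The Wronskians of $\dot\psi$ and $\ddot\psi$ with $\tilde\psi$ have $t$-derivatives $\psi\tilde\psi$ and $2\dot\psi\tilde\psi$. Integrating over a period gives
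$$\int\psi\tilde\psi=i\dot k,\qquad2\int\dot\psi\tilde\psi=2i\dot k\,\dot v_+\wedge v_-+i\ddot k-\dot k^2.$$
Hence $\int\tilde\psi(\dot\psi-i\dot kt\psi)=i\ddot k/2$, and
$$\Omega=d\log\big(\psi(1)/\sqrt{\dot k}\big).$$

The function $\dot k^2$ has simple poles at the ends of $G$ and one double zero inside. So $\sqrt{\dot k}$ returns to its value around the contour, as does $k$. By (3), crossing $\mathcal B_0$ downwards turns $v_+$ into $i\rho_0v_-$, and crossing $\mathcal B_1$ upwards turns $v_-$ into $-i\rho_1^{-1}v_+$. Thus $\exp\oint\Omega=(\rho_0/\rho_1)^{\pm1}$, and $\Lambda_n(V)=\Lambda$. This completes the proof of Theorem 1. ∎
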